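\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}

\title{Minimax estimation of the surface area of an arbitrary convex body from random point samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intrinsic volumes of an unknown convex body in $\R^d$ are to be estimated from $n$ independent uniform points in the body. No smoothness is assumed. We show that the minimax rate for the surface area is $n^{-3/(d+4)}$, up to a factor $\log^2n$, in every dimension $d\ge2$. We also decide for which intrinsic volumes the convex hull of the sample is rate optimal, a question left open in Brunel's survey: it is optimal for the mean width and for no other. Our surface area estimator corrects the convex hull by a sum over close pairs of sample points, where closeness is measured by rank two tensors of Voronoi cells.
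\end{abstract}

\section{Introduction}
Volume, surface area and mean width are the most familiar measures of the size of a convex body $K\subseteq\R^d$. Up to normalization, they are the members $V_d$, $V_{d-1}$ and $V_1$ of the family of intrinsic volumes. When $K$ is only known through $n$ independent uniform points, the obvious estimator of $V_j(K)$ is the $j$th intrinsic volume of their convex hull. Its bias is a classical topic in stochastic geometry; see, e.g., \cite{Bar89,BL,Sch87}.

Much less is known about the best possible estimator. For the volume, the minimax rate is $n^{-(d+3)/(2d+2)}$, and the convex hull does not attain it \cite{Gay,BR}. Brunel \cite{Bru} points out that for the other intrinsic volumes it is not known whether the convex hull is minimax optimal. The corrections used for the volume depend on the fact that the volume is an integral over $K$. The other intrinsic volumes are not of this form. Moreover, they are sensitive to edges and corners, where sample points are scarce.

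The purpose of this paper is to answer this question and to find the minimax exponent for the surface area. We construct an estimator of the surface area whose mean relative error is at most
\[
C\,n^{-3/(d+4)}\log^2n
\]
for every convex body in $\R^d$, where $C$ depends only on $d$ (Theorem~\ref{upper}). We prove that no estimator has a worst case error of smaller order than $n^{-3/(d+4)}$ (Theorem~\ref{lower}). For $d\ge 3$ the convex hull is worse, since its error can be of order $n^{-2/(d+2)}$. More generally, we improve on the convex hull by a power of $n$ for every $V_j$ with $2\le j\le d-1$, whereas no improvement is possible for $V_1$ (Corollary~\ref{answer}). In $\R^3$, the minimax exponents of volume, surface area and mean width are thus $3/4$, $3/7$ and $1/3$.

Our estimator is related to the work of Hug, Kiderlen and Svane \cite{HKS}, which builds on \cite{CCM,MOG}. They replace an unknown set by the parallel sets of a finite sample $K_0$ and attach to each $x\in K_0$ the tensors
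\begin{equation}\label{vtm}
\int_{B(x,R)\cap V_x(K_0)}(y-x)^s\,dy,
\end{equation}
where $V_x(K_0)$ is the Voronoi cell of $x$. The cell serves as a substitute for the unknown normal cone, and the Steiner formula turns sums of the tensors \eqref{vtm} into intrinsic volumes and Minkowski tensors. The method is stable because gradients of convex functions can be controlled in $L^1$.

Similar ingredients play a different role here. Near a point $x$, the body $K$ changes slowly in the directions that are almost orthogonal to all its possible normals. The tensor \eqref{vtm} of rank two, computed from one part of the sample, identifies these directions. It therefore tells us along which directions a second part of the sample may be averaged. The bias of the averaging is bounded by an $L^1$ estimate for gradients of convex functions. Its variance is bounded by the tensor of rank zero, whose expected integral over the part of $K$ outside the hull is of order $1/n$ for \emph{every} convex body. At resolution $\eps$, and ignoring logarithms, this gives bias $\eps$ and variance $n^{-3}\eps^{-d-2}$, which explains the exponent $3/(d+4)$.

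Section~\ref{prelim} collects the facts from convex geometry that we need. The estimators are defined in Section~\ref{construction}, and their errors are bounded in Section~\ref{convergence}. Section~\ref{optimal} contains the lower bound. In Section~\ref{known} we compare with the convex hull and with other earlier estimators.

\section{Intrinsic volumes and Macbeath regions}\label{prelim}
Let $d\ge2$. A convex body is a compact convex set with interior points. We write $B$ for the unit ball, $\sigma$ for the uniform distribution on $S^{d-1}$, and $|\cdot|$ for both the Euclidean norm and Lebesgue measure. A convex body $P$ has support function $h_P$, distance function $d_P$, metric projection $p_P$ and parallel sets $P^r=P+rB$. Positive constants $c,C$, and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$. For origin symmetric bodies, $M\asymp M'$ means $cM\subseteq M'\subseteq CM$. The sample size $n$ is always assumed to be large.

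The intrinsic volumes are defined by the Steiner formula
\[
|K^r|=\sum_{j=0}^d\kappa_{d-j}\,r^{d-j}V_j(K),
\]
where $\kappa_i$ is the volume of the unit ball in $\R^i$. The surface area is $S=2V_{d-1}$. By Kubota's formula,
\begin{equation}\label{kubota}
V_j(K)=c_{d,j}\int|\pi_FK|\,dF,
\end{equation}
where $\pi_F$ is the orthogonal projection onto a $j$-dimensional subspace $F$, and $dF$ is the invariant probability measure; see \cite{Sch}. We often use that the points within distance $s\le1$ of the boundary of a convex body in $CB$ form a set of measure $O(s)$. The \emph{minimax risk} is
\[
\mathcal R_n(j)=\inf_T\sup_{K\subseteq B}\E\,|T-V_j(K)|,
\]
where $T$ ranges over the measurable functions of $n$ independent uniform points in the convex body $K$.

For a convex body $\Omega$, a point $x\in\Omega$ and a unit vector $u$, put $s_u(x)=h_\Omega(u)-\langle x,u\rangle$. The \emph{Macbeath region} of $x$, translated to the origin, is
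\[
M_\Omega(x)=(\Omega-x)\cap(x-\Omega)=\{z\mid|\langle z,u\rangle|\le s_u(x)\text{ for all }u\}.
\]
If $0<\lambda<1$ and $x'\in x+\lambda M_\Omega(x)$, the second description gives
\begin{equation}\label{slow}
(1-\lambda)M_\Omega(x)\subseteq M_\Omega(x')\subseteq(1+\lambda)M_\Omega(x).
\end{equation}
We quote the bound for the wet part of a convex body, in its formulation with Macbeath regions; see \cite{BL,Bar07}. It is not needed for the surface area.

\begin{proposition}\label{wet}
If $\Omega\subseteq\R^j$, $2\le j\le d$, is a convex body with $|\Omega|\asymp1$, then $|\{y\in\Omega\mid|M_\Omega(y)|\le a\}|\lesssim a^{2/(j+1)}$ for all $a>0$.
\end{proposition}

\section{Construction of the estimator}\label{construction}
In Section~\ref{reduction} we reduce the problem to a single projection of $K$. The Voronoi tensors provide local coordinates in Section~\ref{charts}. In these coordinates, the volume of the projection is approximated by multiple integrals over $K$; this is done in Sections~\ref{surface} and~\ref{general}. All choices below are understood to be made measurably.

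\subsection{Reduction to one projection}\label{reduction}
Let $1\le j\le d-1$ and $k=d-j$. As in \cite{Gay}, we split the sample in three. This only affects constants, so we assume that three independent samples $\mathcal Y,\mathcal X,\mathcal X'$ of size $n$ are given. Put $P=\conv\mathcal Y$. For every $F$ we shall estimate the ratio $|\pi_FK|/|\pi_FP|$. Let $\hat\rho_F$ be the point of $[1,2]$ closest to this estimate, and define
\begin{equation}\label{defV}
\hat V_j=c_{d,j}\int\hat\rho_F\,|\pi_FP|\,dF.
\end{equation}

Fix $F$. By John's theorem, there are affine coordinates, depending only on $P$ and $F$, in which $B\subseteq P\subseteq dB$ and the kernel of $\pi_F$ is $\{0\}\times\R^k$. We work in these \emph{adapted coordinates} until the end of Section~\ref{convergence}. If $\pi:\R^j\times\R^k\to\R^j$ is the coordinate projection, the ratio equals $|\pi K|/|\pi P|$. It thus remains to estimate $|\pi K|$.

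For the analysis, we also fix deterministic coordinates in which $B\subseteq K\subseteq dB$. Let $\G$ be the event that $(1-c_0)K\subseteq P$ in these coordinates, where $c_0>0$ is a small constant. It occurs when $\mathcal Y$ is $c_0$-dense in $K$. Every ball of radius $c_0/2$ centered in $K$ contains a fixed fraction of $K$, so a union bound over a net shows that $\G$ fails with probability at most $Ce^{-cn}$. On $\G$, the linear part of the change of coordinates and its inverse are bounded, and in adapted coordinates
\[
K\subseteq P^{1/8},\qquad|K|\le2|P|,\qquad|\pi K|\le2|\pi P|.
\]
Off $\G$, the relative error of $\hat\rho_F|\pi_FP|$ is at most $1$. By \eqref{kubota}, estimators $\hat A$ of $|\pi K|$ therefore yield
\begin{equation}\label{reduce}
\E\,|\hat V_j/V_j(K)-1|\lesssim\sup_F\E\big[\one_\G\,\big|\hat A-|\pi K|\big|\big]+e^{-cn}.
\end{equation}

Let $g$ be a bounded function on $(\R^d)^l$, $l\le2^d$, which may depend on $\mathcal Y$. We estimate $I(g)=\int_{K^l}g$ as follows. Let $\hat q$ be the fraction of $\mathcal X'$ that lies in $P$, and put $\hat v=|P|/\max\{\hat q,1/2\}$. Then $\hat I(g)$ is $\hat v^{\,l}$ times the average of $g$ over all $l$-tuples of distinct points of $\mathcal X$. On $\G$ we have $\hat v\le2|K|$ and $\E[(\hat v/|K|-1)^2\mid\mathcal Y]\le1/n$. Together with Hoeffding's variance formula for $U$-statistics \cite{Hoe}, this gives
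\begin{equation}\label{ustat}
\E\big[(\hat I(g)-I(g))^2\mid\mathcal Y\big]\lesssim\sum_{\emptyset\ne J\subseteq\{1,\dots,l\}}n^{-|J|}\int_{K^J}\Big(\int_{K^{J^c}}|g|\Big)^2\qquad\text{on }\G.
\end{equation}
The error caused by $\hat v$ is $O(I(g)^2/n)$ and is covered by the terms with $|J|=1$.

\subsection{The Voronoi tensors}\label{charts}
For $x\notin P$, the Voronoi cell of $x$ with respect to $\mathcal Y\cup\{x\}$ has the recession cone
\[
N(x)=\{q\in\R^d\mid\langle q,x\rangle\ge h_P(q)\}.
\]
Put $W(x)=N(x)\cap B$. After division by $R^{d+s}$, the tensor \eqref{vtm} of this cell converges to $\int_{W(x)}q^s\,dq$ as $R\to\infty$. We use the ranks $s=0$ and $s=2$. Fix $0<r\le1/8$ and define the ellipsoid
\[
E(x)=\Big\{z\in\R^d\;\Big|\;\frac1{|W(x)|}\int_{W(x)}\langle q,z\rangle^2\,dq\le r^2\Big\}.
\]
Let $\Omega=P^{4r}$ and $M(x)=M_\Omega(x)$, so that $s_u(x)=h_P(u)+4r-\langle x,u\rangle$. Since $\Omega\subseteq(1+4r)P$, every $x\in\Omega$ satisfies
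\begin{equation}\label{inner}
x^-+\tfrac23M(x)\subseteq P,\qquad\text{where }x^-=x/(1+4r)\text{ and }|x^--x|\lesssim r.
\end{equation}
The next lemma identifies the Voronoi ellipsoid with the Macbeath region. Its volume relation is a version of the duality between caps and polar caps used in \cite{AFM}.

\begin{lemma}\label{dual}
If $r\le d_P(x)\le2r$, then $E(x)\asymp M(x)$ and $|M(x)|\,|W(x)|\asymp r^d$.
\end{lemma}
\begin{proof}
Write $W=W(x)$ and $w(z)=\max_{q\in W}|\langle q,z\rangle|$. If $q_*$ attains the maximum, then $|\langle q,z\rangle|\ge w(z)/2$ on $\frac34q_*+\frac14W$. Hence $E(x)\asymp\{w\le r\}$. The body $\{w\le1\}$ is polar to $\conv(W\cup-W)$, which lies between $W$ and $W-W$. By the Rogers--Shephard inequality and John's theorem, $|\{w\le1\}|\asymp1/|W|$.

Unit vectors $u\in N(x)$ satisfy $s_u(x)\le4r$, so $M(x)\subseteq\{w\le4r\}$. Conversely, let $u_0=(x-p_P(x))/d_P(x)\in W$. For an arbitrary unit vector $u$, put $\lambda=r/s_u(x)\le1/2$ and $q=(1-\lambda)u_0+\lambda u$. Then
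\[
\langle q,x\rangle-h_P(q)\ge(1-\lambda)r+\lambda(4r-s_u(x))\ge0.
\]
Thus $q\in W$ and $\lambda|\langle u,z\rangle|\le2w(z)$. This shows $\{w\le r/2\}\subseteq M(x)$.
\end{proof}

A \emph{chart} is an affine bijection $\Phi(\xi)=x+T\xi$ of $\R^d$ such that $T$ maps $\{0\}\times\R^k$ to itself. It induces an affine bijection of $\R^j$, whose linear part $T'$ satisfies $\pi T=T'\pi$. A statement holds \emph{in the chart} if it holds for the preimages under these maps. We obtain charts by the usual packing argument for Macbeath regions \cite{ELR,BL}. Write $M'(y)=M_{\pi\Omega}(y)$.

\begin{lemma}\label{cells}
There are a finite Borel partition $(A_i)$ of $\pi(P^{2r})\setminus\pi P$, convex sets $D_i\supseteq A_i$ and charts $\Phi_i(\xi)=x_i+T_i\xi$ with the following properties, where $a_i=|\det T_i'|$, $v_i=|\det T_i|$ and $\Omega_i=\Omega\cap\pi^{-1}D_i$.
\begin{itemize}
\item[(a)] Every point belongs to at most $C$ of the sets $D_i$, and $\sum_ia_i\lesssim r$.
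\item[(b)] In the $i$th chart, $\Omega_i\subseteq CB$, the set $P\cap CB$ contains a ball of radius $c$, and $D_i$ contains the $c$-parallel set of $A_i$.
\item[(c)] $v_i\gtrsim a_ir^k$. Moreover, $v_i\gtrsim|M(x)|$ for $x\in\Omega_i$, and $a_i\asymp|M'(y)|$ for $y\in A_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a maximal family of points $y_i\in\pi(P^{2r})\setminus\pi P$ such that the sets $y_i+\frac1{10}M'(y_i)$ are disjoint. It is finite, since each $M'(y_i)$ contains a ball of radius $2r$. If $y+\frac1{10}M'(y)$ meets the $i$th set, then \eqref{slow} gives $M'(y)\subseteq\frac{11}9M'(y_i)$, and so $y\in y_i+\frac14M'(y_i)$. We can therefore choose a partition with $A_i\subseteq y_i+\frac14M'(y_i)$. Put $D_i=y_i+\frac12M'(y_i)$.

If $y\in D_i$, then $M'(y_i)\asymp M'(y)$ and $y_i+\frac1{10}M'(y_i)\subseteq y+2M'(y)$. A comparison of volumes bounds the number of such $i$. All $D_i$ lie within distance $6r$ of the boundary of $\pi\Omega$, and hence $\sum_i|D_i|\lesssim r$.

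Let $x_i$ be the centroid of the fiber $\Omega\cap\pi^{-1}y_i$. A nonnegative affine function on a $k$-dimensional convex body is at most $k+1\le d$ times its value at the centroid. Thus
\begin{equation}\label{centroid}
s_u(x)\le d\,s_u(x_i)\qquad\text{for all }u\text{ and all }x\in\Omega\cap\pi^{-1}y_i.
\end{equation}
The fiber meets $P^{2r}$, so $s_u(x_i)\ge2r/d$ and $M(x_i)\supseteq(2r/d)B$. Let $\tilde x_i$ be the point at distance $2r$ from $P$ on the ray from $p_P(x_i)$ through $x_i$. Then $|\tilde x_i-x_i|\le2r$ and $s_u(\tilde x_i)\ge2r$. It follows that $s_u(\tilde x_i)\asymp s_u(x_i)$, and Lemma~\ref{dual} yields $E(\tilde x_i)\asymp M(x_i)$. Choose $T_i$ with $T_iB=E(\tilde x_i)$. After composition with a rotation, $T_i$ preserves $\{0\}\times\R^k$. Since $T_iB\supseteq crB$, we have $v_i\gtrsim a_ir^k$.

For $w\in M'(y_i)$, choose $x_\pm\in\Omega$ with $\pi x_\pm=y_i\pm w$. Applying \eqref{centroid} to their midpoint gives $(x_+-x_-)/2\in d\,M(x_i)$. Hence
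\[
\pi M(x_i)\subseteq M'(y_i)\subseteq d\,\pi M(x_i).
\]
This proves $a_i\asymp|D_i|$, and with it (a) and the last assertions of (b) and (c). If $x\in\Omega_i$ and $\pi x=y_i+w/2$, then \eqref{centroid} applies to $(2x+x_-)/3$ and gives $s_u(x)\le2d\,s_u(x_i)$. Consequently, $M(x)\subseteq2d\,M(x_i)$ and $x-x_i\in2d\,M(x_i)$. This proves $v_i\gtrsim|M(x)|$ and the first assertion of (b). The ball in (b) comes from \eqref{inner} with $x=x_i$.
\end{proof}

Let $\mathcal L$ be the class of convex bodies in $CB$ that contain a ball of radius $c$, with the constants from (b). If $L$ is a convex body with $P\subseteq L\subseteq P^{2r}$, then in the $i$th chart $L$ coincides over $D_i$ with the member $L\cap CB$ of $\mathcal L$.

\subsection{The case of the surface area}\label{surface}
Let $k=1$. The measure $|\pi L|$ is determined by the derivative of the covariogram of $L$ in the vertical direction \cite{Mat}. That formula involves pairs of points on one vertical line, and a sample contains no such pairs. The following kernel uses all pairs whose projections are at distance about $t$.

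Fix a bounded radial function $\psi$ on $\R^{d-1}$, supported in $\{1/2\le|w|\le1\}$, with $\int\psi=0$ and $\int\psi(w)\log|w|\,dw=-1/2$. For $0<t\le1/2$ put $\psi_t(w)=t^{1-d}\psi(w/t)$ and
\[
H_t(w,z)=\psi_t(w)\,\frac{|w|^2-z^2}{(|w|^2+z^2)^2},\qquad(w,z)\in\R^{d-1}\times\R.
\]
By scaling,
\begin{equation}\label{norms}
\int|H_t|\lesssim t^{-1},\qquad\int H_t^2\lesssim t^{-d-2}.
\end{equation}

\begin{lemma}\label{kernel}
For $L\in\mathcal L$ and $y\in\R^{d-1}$ let
\[
\Theta(y)=\int_\R\one_L(y,z)\int_LH_t(x'-(y,z))\,dx'\,dz.
\]
Then $\int|\Theta-\one_{\pi L}|\lesssim t\log(1/t)$.
\end{lemma}
\begin{proof}
Outside $\pi L$ we have $\Theta=0$. For $y\in\pi L$, let $[f_-(y),f_+(y)]$ be the fiber of $L$, let $\ell(y)$ be its length, and let $\varrho(y)$ be the distance from $y$ to the boundary of $\pi L$. Let $y_0$ be the projection of the center of a ball of radius $c$ in $L$. We can write $y=(1-\lambda)y_1+\lambda y_0$ with $y_1\in\pi L$ and $\lambda\gtrsim\varrho(y)$. Hence $L$ contains a ball of radius $R\gtrsim\varrho(y)$ centered on the fiber over $y$. In particular, $f_+\ge f_+(y)-\ell(y)$ and $f_-\le f_-(y)+\ell(y)$ within distance $R$ of $y$. As $f_+$ and $-f_-$ are concave, we obtain
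\begin{equation}\label{fiber}
\ell(y)\gtrsim\varrho(y),\qquad|f_\pm(y+w)-f_\pm(y)|\le\ell(y)|w|/R\quad\text{for }|w|\le R.
\end{equation}

Put $\Gamma_w(z)=\frac12\log(|w|^2+z^2)$, so that $H_t(w,z)=\psi_t(w)\Gamma_w''(z)$. Integration over the two fibers gives
\begin{align}
\Theta(y)=\int_{\pi L-y}\psi_t(w)\Big[&\,\Gamma_w\big(f_+(y+w)-f_-(y)\big)+\Gamma_w\big(f_-(y+w)-f_+(y)\big)\nonumber\\
&-\sum_\pm\Gamma_w\big(f_\pm(y+w)-f_\pm(y)\big)\Big]dw.\label{four}
\end{align}
Thus $|\Theta|\lesssim\log(1/t)$. The set $\{\varrho<C_1t\}$ has measure $O(t)$, so it suffices to consider the convex set $Q=\{\varrho\ge C_1t\}$, where $C_1\ge2$ is a large constant.

On $Q$, each of the first two terms in the bracket equals $\log\ell(y)+O(t/\varrho(y))$ by \eqref{fiber}. Since $\int\psi_t=0$, they contribute $O(t/\varrho)$ to $\Theta$, and $\int_Qt/\varrho\lesssim t\log(1/t)$.

For the other terms, put $\omega=w/|w|$ and $\gamma(s)=\frac12\log(1+s^2)$, and write
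\[
\Gamma_w\big(f_\pm(y+w)-f_\pm(y)\big)=\log|w|+\gamma(\partial_\omega f_\pm(y))+e_\pm(y,w),
\]
where $\partial_\omega$ is the one-sided derivative. The two terms $\log|w|$ together contribute exactly $1$ to \eqref{four}. The terms $\gamma(\partial_\omega f_\pm(y))$ contribute $0$, because they depend on $w$ only through $\omega$ and $\psi$ is radial.

It remains to bound $e_\pm$. The difference quotient $(f_\pm(y+w)-f_\pm(y))/|w|$ lies between $\partial_\omega f_\pm(y)$ and $\partial_\omega f_\pm(y+w)$. With the increasing function $\tilde\gamma(s)=\operatorname{sign}(s)\gamma(s)$ and $\varphi=\tilde\gamma(\partial_\omega f_\pm)$, we get
\[
|e_\pm(y,w)|\le|\varphi(y+w)-\varphi(y)|.
\]
The function $\varphi$ is monotone on every line with direction $\omega$. On $\{\varrho\ge t\}$ it is $O(\log(1/t))$, since the slopes of $f_\pm$ are $O(1/t)$ there. The integral of the right-hand side over the intersection of $Q$ with such a line therefore telescopes to $O(t\log(1/t))$. Integrating over the lines, and then against $|\psi_t|$, completes the proof.
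\end{proof}

Put $\eps=n^{-3/(d+4)}$, and let $r$ run through the numbers $\eps,2\eps,4\eps,\dots$ not exceeding $1/8$. For each $r$, take the charts of Lemma~\ref{cells} and $t=c\eps/r$, with $c\le1/2$ as in part (b). Define
\begin{align*}
G_r(x,x')&=\sum_i\one_{A_i}(\pi x)\,a_iv_i^{-2}\,H_t\big(T_i^{-1}(x'-x)\big),\\
g_r&=G_r\cdot(\one_{P^{2r}\times P^{2r}}-\one_{P^r\times P^r}).
\end{align*}
Our estimator of $|\pi K|$ is
\begin{equation}\label{defA}
\hat A=|\pi P|+\sum_r\hat I(g_r).
\end{equation}
The resulting surface area estimator is $\hat S=2\hat V_{d-1}$; see \eqref{defV}.

\subsection{Estimators for the other intrinsic volumes}\label{general}
For fibers of higher dimension we remove one coordinate at a time. The kernels are much larger than $H_t$, but they still grow only polynomially in $1/t$.

\begin{lemma}\label{crude}
There is a constant $b=b(d)$ with the following property. For $0<t\le1/2$ and a Borel set $A\subseteq\R^j$, there are functions $H^l$ on $(\R^d)^l$, $1\le l\le2^k$, with $|H^l|\lesssim t^{-b}$, such that
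\[
\Big|\sum_l\int_{L^l}H^l-|A\cap\pi L|\Big|\lesssim t\qquad\text{for all }L\in\mathcal L.
\]
They vanish unless all arguments project to within distance $t$ of $A$.
\end{lemma}
\begin{proof}
For a function $f(y,z)$ with last coordinate $z\in\R$, put
\[
J_\tau f(y)=\frac1\tau\int f(y,z)\big(1-f(y,z+\tau)\big)\,dz.
\]
Let $L_i$ be the projection of $L$ that forgets the last $i$ coordinates. Then $J_\tau\one_{L_{i-1}}=\min\{1,\ell/\tau\}$, where $\ell$ is the fiber length. The first bound in \eqref{fiber}, applied to $L_{i-1}$, gives $\|J_\tau\one_{L_{i-1}}-\one_{L_i}\|_1\lesssim\tau$. If $\phi_\tau$ is the uniform density on $\tau B$, then also $\|\one_L*\phi_\tau-\one_L\|_1\lesssim\tau$.

For functions $f,f'$ supported in a fixed ball and bounded by $\beta\ge1$, we have $|J_\tau f|\lesssim\beta^2/\tau$ and $\|J_\tau f-J_\tau f'\|_1\lesssim(\beta/\tau)\|f-f'\|_1$. Hence, on $[0,1]$-valued functions with such support, a composition of at most $k$ operators with parameters in $[\tau,1]$ is $L^1$-Lipschitz with constant $O(\tau^{-b_0})$, for some $b_0=b_0(d)\ge1$. Put $\tau_k=t$ and $\tau_i=t\tau_{i+1}^{b_0}$ for $i=k-1,\dots,0$. We replace $\one_L*\phi_{\tau_0}$ by $\one_L$, then $J_{\tau_1}\one_L$ by $\one_{L_1}$, and so on. This yields
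\[
\big\|J_{\tau_k}\cdots J_{\tau_1}(\one_L*\phi_{\tau_0})-\one_{\pi L}\big\|_1\lesssim t.
\]
Integrate the first function over $A$ and expand the products. Each term is an integral, over a bounded set, of a product of at most $2^k$ values of $\one_L*\phi_{\tau_0}$ at points over $A$. Its coefficient is bounded by a power of $1/t$. Writing out the convolutions gives the functions $H^l$.
\end{proof}

Let $2\le j\le d-1$. With a small constant $\eta>0$, to be chosen later, put
\begin{equation}\label{param}
\delta=n^{-2/(d+k+1)},\qquad r=\delta n^\eta,\qquad t=n^{-2\eta}.
\end{equation}
We use Lemma~\ref{cells} for this single radius, and call $i$ \emph{large} if $a_i\ge(\delta n^{-\eta})^{(j+1)/2}$. Let $H_i^l$ be the functions of Lemma~\ref{crude} for the set $A_i$ in the $i$th chart. Define
\[
g^l(x_1,\dots,x_l)=\sum_{i\text{ large}}a_iv_i^{-l}H_i^l(\Phi_i^{-1}x_1,\dots,\Phi_i^{-1}x_l)
\]
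if all arguments lie in $P^{2r}$, and $g^l=0$ otherwise. The estimator of $|\pi K|$ is now
\begin{equation}\label{defA2}
\hat A=|\pi P|+\sum_l\hat I(g^l).
\end{equation}

\section{Convergence properties}\label{convergence}
We first bound the part of $K$ between two parallel sets of the hull. This is where the rank zero Voronoi tensor $|W(x)|$ enters.

\begin{lemma}\label{gap}
Let $0<r\le1/8$ and $K_r=K\cap P^{2r}\setminus P^r$. Then
\[
\E\Big[\one_\G\int_{K_r}\frac{dx}{|M(x)|}\Big]\lesssim n^{-1}r^{-d},\qquad\E\big[\one_\G|K_r|\big]\lesssim n^{-2}r^{-d}.
\]
\end{lemma}
\begin{proof}
Consider the caps $C_u=\{x\in K\mid\langle x,u\rangle\ge h_P(u)\}$. In the deterministic coordinates, $|C_u|/|K|$ is distributed as the minimum of $n$ independent uniform variables in $[0,1]$. On $\G$, the change of coordinates distorts volumes and $\sigma$ by bounded factors. Hence
\begin{equation}\label{caps}
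\E\Big[\one_\G\int|C_u|^p\,\sigma(du)\Big]\lesssim n^{-p},\qquad p=1,2.
\end{equation}
For $x\in K_r$, let $U(x)=\{u\in S^{d-1}\mid\langle x,u\rangle\ge h_P(u)+r/2\}$. With $u_0$ as in the proof of Lemma~\ref{dual}, the direction of every vector in $\frac12(u_0+W(x))$ belongs to $U(x)$. Thus
\[
\sigma(U(x))\gtrsim|W(x)|\asymp r^d/|M(x)|.
\]
Let $u\in U(x)$. Then $x\in C_u$ and $s_u(x)\le4r$. By \eqref{inner}, the set $(1-c)x+c(x^-+\frac23M(x))$ lies in $C_u$ when $c$ is small enough, so $|M(x)|\lesssim|C_u|$. Consequently,
\[
\frac{r^d}{|M(x)|}\lesssim\int\one_{C_u}(x)\,\sigma(du),\qquad r^d\lesssim\int\one_{C_u}(x)\,|C_u|\,\sigma(du).
\]
Integrate over $x\in K_r$ and apply \eqref{caps}.
\end{proof}

\begin{thm}\label{upper}
Let $d\ge2$. There is a constant $C=C(d)$ such that, for every convex body $K\subseteq\R^d$,
\[
\E\,\big|\hat S/S(K)-1\big|\le C\,n^{-3/(d+4)}\log^2n.
\]
\end{thm}
\begin{proof}
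By \eqref{reduce}, it suffices to bound the error of \eqref{defA} on $\G$. If $L$ is a convex body with $P\subseteq L\subseteq P^{2r}$, then $|\pi L|-|\pi P|=\sum_i|A_i\cap\pi L|$. Lemma~\ref{kernel}, applied in each chart, gives
\[
\Big|\int_{L^2}G_r-\big(|\pi L|-|\pi P|\big)\Big|\lesssim\sum_ia_i\,t\log(1/t)\lesssim\eps\log n.
\]
Taking $L=K\cap P^{2r}$ and $L=K\cap P^r$, we obtain
\[
I(g_r)=|\pi(K\cap P^{2r})|-|\pi(K\cap P^r)|+O(\eps\log n).
\]
There are $O(\log n)$ radii, and the largest satisfies $K\subseteq P^{2r}$. The Steiner formula gives $|\pi(K\cap P^\eps)|-|\pi P|\lesssim\eps$. Therefore
\begin{equation}\label{bias}
|\pi P|+\sum_rI(g_r)=|\pi K|+O(\eps\log^2n).
\end{equation}

For $x\in P^{2r}$, Lemma~\ref{cells}(c) and \eqref{norms} yield
\[
\int|G_r(x,x')|\,dx'\lesssim\frac1{rt}\lesssim\frac1\eps,\qquad
\int G_r(x,x')^2\,dx'\lesssim\frac{r^{-2}t^{-d-2}}{|M(x)|}\lesssim\frac{r^d\eps^{-d-2}}{|M(x)|}.
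\]
The same bounds hold with the two arguments of $G_r$ exchanged. Indeed, the $i$th summand vanishes unless $\pi x'\in D_i$, and the $D_i$ have bounded overlap. On $K^2$, the function $g_r$ vanishes unless one of its arguments lies in $K_r$. Hence each marginal of $|g_r|$ on $K^2$ is $O(1/\eps)$ and has integral $O(|K_r|/\eps)$. Now \eqref{ustat} and Lemma~\ref{gap} give
\begin{align*}
\E\big[\one_\G(\hat I(g_r)-I(g_r))^2\big]
&\lesssim\E\Big[\one_\G\Big(\frac{|K_r|}{n\eps^2}+\frac{r^d}{n^2\eps^{d+2}}\int_{K_r}\frac{dx}{|M(x)|}\Big)\Big]\\
&\lesssim n^{-3}\eps^{-d-2}=\eps^2,
\end{align*}
where we used $r\ge\eps$. The random errors thus add up to $O(\eps\log n)$ in mean. Together with \eqref{bias}, this proves the theorem.
\end{proof}

\begin{thm}\label{upper2}
Let $2\le j\le d-1$. There are $\eta=\eta(d)>0$ and $C=C(d)$ such that the estimator defined by \eqref{defV} and \eqref{defA2} satisfies, for every convex body $K\subseteq\R^d$,
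\[
\E\,\big|\hat V_j/V_j(K)-1\big|\le C\,n^{-2/(2d-j+1)-\eta}.
\]
\end{thm}
\begin{proof}
With the notation \eqref{param}, we must bound the mean error of \eqref{defA2} on $\G$ by $O(\delta n^{-\eta})$. Put $L=K\cap P^{2r}$ and $\lambda=r/(d+2)$. For $x\in K\setminus L$, the ball $(1-\lambda)x+\lambda B$ lies in $K\setminus P^r$. By Fubini's theorem, $r^k|\pi(K\setminus L)|\lesssim|K\setminus P^r|$. Summing Lemma~\ref{gap} over the radii $r,2r,4r,\dots$, we get
\[
\E\big[\one_\G(|\pi K|-|\pi L|)\big]\lesssim n^{-2}r^{-d-k}\le\delta n^{-\eta}.
\]
By Lemma~\ref{cells}(c) and Proposition~\ref{wet}, the sets $A_i$ whose index is not large have total measure $O(\delta n^{-\eta})$. On the other sets, Lemma~\ref{crude} gives a total error $O(rt)=O(\delta n^{-\eta})$. Hence
\[
|\pi P|+\sum_lI(g^l)=|\pi L|+O(\delta n^{-\eta}).
\]

Since $\delta^{k+(j+1)/2}=1/n$, every large $i$ satisfies $nv_i\gtrsim n^{-\eta(j+1)/2}$. The $i$th summand of $g^l$ is supported in $\Omega_i^l$, and $|\Omega_i|\lesssim v_i$. By bounded overlap, a term of \eqref{ustat} with $|J|=p$ is at most a constant times
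\[
t^{-2b}\sum_i\frac{a_i^2}{(nv_i)^p}\lesssim n^{C\eta}\sum_i\frac{a_i^2}{nv_i}\lesssim n^{C\eta}\,\frac{r^{1-k}}n\le n^{C\eta}\delta^{(j+3)/2},
\]
where $C$ does not depend on $\eta$. As $j\ge2$, this is at most $\delta^2n^{-2\eta}$ if $\eta$ is small enough.
\end{proof}

\section{Optimality of the rate}\label{optimal}
For the lower bound we start from a body with a curved edge and cut many small pieces off the edge. Each cut is made by a randomly placed wedge whose tip is rounded on a still smaller scale. We use two distributions for the rounded profile, chosen by moment matching in the spirit of \cite{LNS}.

Let $f_0(s)=(1+s^2)/2$ for $|s|\le1$ and $f_0(s)=|s|$ otherwise. A \emph{profile} is a convex function $f$ on $\R$ that agrees with $f_0$ outside $[-1/2,1/2]$. The function $e_f=\one_{\epi f_0}-\one_{\epi f}$ vanishes outside $[-1,1]^2$.

\begin{lemma}\label{profiles}
Let $D=d+4$. There are probability distributions $\Pi_0,\Pi_1$ on profiles such that $\Delta=\Pi_1-\Pi_0$ has the following properties.
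\begin{itemize}
\item[(a)] For each $s$, the law of $f(s)$ is the same under $\Pi_0$ and $\Pi_1$. In particular, $\int e_f\,\Delta(df)=0$.
\item[(b)] For $1\le l\le D$, the function $\int e_f(\xi_1)\cdots e_f(\xi_l)\,\Delta(df)$ on $(\R^2)^l$ is orthogonal to all polynomials of degree less than $D$.
\item[(c)] $\int\int_{-1}^1\sqrt{1+f'(s)^2}\,ds\,\Delta(df)\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a smooth function $\chi\neq0$ supported in $(-1/2,1/2)$. For $\omega\in\N$, let $g_\omega(s)=\chi(s)\cos(\omega s+U)$, with $U$ uniform in $[0,2\pi]$. Consider the products of at most $D$ of the integrals $\int s^pg_\omega(s)^q\,ds$, where $0\le p\le3D$ and $1\le q\le D$, including the empty product. Their expectations are finitely many bounded functions of $\omega$. The function
\[
\Lambda(\omega)=\E\int(1+s^2)^{-3/2}g_\omega'(s)^2\,ds
\]
is unbounded, so it is not in their linear span. Hence some finitely supported signed measure on $\N$ annihilates all of them but not $\Lambda$. It has total mass zero. Draw $\omega$ from its normalized negative or positive part, and let $\Pi_0$ or $\Pi_1$, respectively, be the law of $f=f_0+\beta g_\omega$. For small $\beta>0$, this function is convex.

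The law of $g_\omega(s)$ does not depend on $\omega$, which gives (a). The moments of $e_f$ are $\int s^p(f^{q+1}-f_0^{q+1})\,ds/(q+1)$. For $p+q<D$, they are linear combinations of the integrals above, which gives (b). By Taylor's formula, the expression in (c) is $\beta^2/2$ times the difference of the two means of $\Lambda$, plus $O(\beta^3)$. It is nonzero for small $\beta$.
\end{proof}

\begin{thm}\label{lower}
Let $d\ge2$. There is a constant $c=c(d)>0$ such that, for all large $n$ and every estimator $T$, some convex body $K\subseteq B$ satisfies
\[
\mathbb P\big(|T-S(K)|\ge c\,n^{-3/(d+4)}\big)\ge\tfrac14.
\]
\end{thm}
\begin{proof}
By scaling, it suffices to use bodies in a fixed ball. For $d=2$, compare a triangle with the same triangle from which a homothetic corner of relative area $1/(4n)$ has been removed. The laws of the samples have total variation distance at most $1/4$, and the perimeters differ by at least $cn^{-1/2}$. This proves the claim. From now on, let $m=d-2\ge1$ and
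\[
\delta=n^{-2/(d+2)},\qquad t=c_1\delta^{m/(2d+8)},
\]
with a small constant $c_1>0$. Note that $\delta t=c_1n^{-3/(d+4)}$.

\emph{Step 1: Two random bodies.} Let
\[
K_*=\{(\theta,y,z)\in\R^m\times\R\times\R\mid|\theta|^2+2|y|\le z\le1\}.
\]
Around a point $\theta_i$ with $|\theta_i|\le1/2$, we use the affine coordinates $(\vartheta,\zeta)\in\R^m\times\R^2$ given by
\[
\theta=\theta_i+\sqrt\delta\,\vartheta,\qquad y=\delta\zeta_1,\qquad z=|\theta_i|^2+2\sqrt\delta\,\langle\theta_i,\vartheta\rangle+\delta\zeta_2.
\]
The Jacobian is $1/n$, and the lower constraint of $K_*$ becomes $|\vartheta|^2+2|\zeta_1|\le\zeta_2$. Let $a=(a_1,a_2):\R^m\to\R^2$ be a random affine map. Its value $a(0)$ is uniform in $[-\frac18,\frac18]\times[1,2]$, and its linear part is independent of $a(0)$ and uniform in $[-1,1]^{2\times m}$. For a profile $f$, define the convex cylinder
\[
Z(a,f)=\{(\vartheta,\zeta)\mid\zeta-a(\vartheta)\in t\epi f\}.
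\]
Since $tf(s/t)\le|s|+t$, the set $K_*\setminus Z(a,f)$ lies in a window $\{|\vartheta|\le R_0,\ |\zeta|\le R_0\}$ with $R_0=R_0(d)$.

Choose $\nu\asymp\delta^{-m/2}$ points $\theta_i$ with $|\theta_i|\le c_2$ and disjoint windows, where $c_2$ is a small constant. Independently for each $i$, let $Z_i=\R^d$ with probability $1/2$. Otherwise let $Z_i=Z(a,f)$ in the $i$th coordinates, with $a$ and $f$ independent. Put $K=K_*\cap\bigcap_iZ_i$. Drawing all profiles from $\Pi_0$, or all from $\Pi_1$, gives two priors on convex bodies.

\emph{Step 2: The surface areas differ.} Let $F_*(\theta,y)=|\theta|^2+2|y|$. If $Z_i\ne\R^d$, write it as the epigraph of a function $F_i(\theta,y)$. Then $S(K)-S(K_*)$ is the sum of the independent terms
\begin{equation}\label{change}
\int_{\{F_i>F_*\}}\sqrt{1+|\nabla F_i|^2}-\int_{\{F_i>F_*\}}\sqrt{1+|\nabla F_*|^2},
\end{equation}
read as $0$ if $Z_i=\R^d$. Each term is $O(\delta^{1+m/2})$. Under either prior, $S(K)$ therefore has standard deviation $O(\delta^{1+m/4})=o(\delta t)$.

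Condition on $a$. By Lemma~\ref{profiles}(a), the second integral in \eqref{change} has the same mean under both priors. In the first one, only the strip where $s=(\zeta_1-a_1(\vartheta))/t$ lies in $[-1,1]$ depends on $f$. There we have $\nabla F_i=(2\theta_i+O(\sqrt\delta),f'(s))$.

Put $\phi(\vartheta)=|\vartheta|^2+2|a_1(\vartheta)|-a_2(\vartheta)$. For fixed $s$, the set of $\vartheta$ with $F_i>F_*$ lies between $\{\phi<-3t\}$ and $\{\phi<3t\}$. As $\phi$ is convex and $\phi(0)\le-3/4$, its measure is $|\{\phi<0\}|+O(t)$, and $|\{\phi<0\}|\asymp1$. The strip thus contributes
\[
\delta^{1+m/2}\,t\,\Big(|\{\phi<0\}|\int_{-1}^1\sqrt{1+4|\theta_i|^2+f'(s)^2}\,ds+O(t+\sqrt\delta)\Big).
\]
If $c_2$ is small, Lemma~\ref{profiles}(c) shows that the $\Delta$-integral of the last integral has a fixed sign and is bounded away from zero. Summing over $i$, we find that the two prior means of $S(K)$ differ by at least $c\delta t$.

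\emph{Step 3: Reduction to one window.} Suppose that we observe a Poisson process of intensity $C_2n$ on $K$, where $C_2=4/|K_*|$. Outside the windows its law is fixed, and different windows are independent under both priors. Choose a smooth compactly supported function $\rho\ge0$ on $\R^m$ with $\rho\ge C_2$ on $\{|\vartheta|\le R_0\}$. Let $\mu$ be the measure with density $\rho(\vartheta)\one\{|\zeta|\le R_1\}$. Here $R_1\ge R_0$ is a constant so large that always $|a(\vartheta)|+2\le R_1$ on the support of $\rho$.

The data in the $i$th window arise, by a thinning that does not depend on $Z_i$, from a Poisson process with intensity $\mu$ restricted to $Z_i$. We may therefore compare the two mixtures of these larger processes instead.

We use the second moment method for mixtures; see \cite{IS}. With respect to the Poisson process $\Xi$ of intensity $\mu$, the process restricted to $Z$ has density $\one\{\Xi\subseteq Z\}e^{\mu(Z^c)}$. The product of the densities for $Z$ and $\bar Z$ has mean $\exp\mu(Z^c\cap\bar Z^c)$. Both mixture densities are at least $1/2$, because of the atom at $Z=\R^d$. Their $\chi^2$-divergence is therefore at most $\E\Psi(a,\bar a)$, where $\bar a$ is an independent copy of $a$ and
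\[
\Psi(a,\bar a)=\iint\exp\mu\big(Z(a,f)^c\cap Z(\bar a,\bar f)^c\big)\,\Delta(df)\,\Delta(d\bar f).
\]

\emph{Step 4: The bound $\E\Psi\lesssim t^{d+4}$.} Put $b=a-\bar a$. Let $\sigma_1\ge\sigma_2$ be the singular values of its linear part. If $m=1$, we set $\sigma_2=0$ and $t/\sigma_2=\infty$. Let $v$ be the measure of the set of $\vartheta$ in the support of $\rho$ with $b(\vartheta)\in[-2t,2t]^2$. For a bounded function $\varphi$ on $\R^2$, put
\[
w_\varphi(\xi)=\int\rho(\vartheta)\,\varphi\big(\xi+b(\vartheta)/t\big)\,d\vartheta.
\]
If $\sigma_2>0$, a translation of $\xi$ can be replaced by a translation of $\vartheta$ that is at most $t/\sigma_2$ times as long. The derivatives then fall on $\rho$, and so
\begin{equation}\label{smooth}
|\nabla^pw_\varphi(\xi)|\lesssim(t/\sigma_2)^p\int_{\operatorname{supp}\rho}\big|\varphi\big(\xi+b(\vartheta)/t\big)\big|\,d\vartheta,\qquad0\le p\le D.
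\end{equation}
For $p=0$ this holds also when $\sigma_2=0$. If $\varphi=e_{\bar f}$ and $\xi\in[-1,1]^2$, the integral is at most $v$.

The indicator of $Z(a,f)^c$ is that of $Z(a,f_0)^c$ plus $e_f((\zeta-a(\vartheta))/t)$. The exponent in $\Psi$ is thus the sum of a bounded term that does not depend on $f,\bar f$ and three terms $\alpha,\bar\alpha,\gamma$. Here
\[
\alpha=t^2\int e_f\,w_{\varphi_0}\quad\text{with }\varphi_0=1-\one_{\epi f_0},\qquad\gamma=t^2\int e_f\,w_{e_{\bar f}},
\]
and $\bar\alpha$ is obtained from $\alpha$ by exchanging $(a,f)$ and $(\bar a,\bar f)$. All three are $O(t^2)$. Expand $\exp(\alpha+\bar\alpha+\gamma)$ into monomials $\alpha^p\bar\alpha^q\gamma^l$ of degree at most $D$, with remainder $O(t^{2D})$.

By Lemma~\ref{profiles}(a), a monomial has $\Delta\otimes\Delta$-integral zero unless $p+l\ge2$ and $q+l\ge2$. For fixed $\bar f$, the $\Delta$-integral of $\alpha^p\gamma^l$ is $t^{2(p+l)}$ times the pairing of the function in Lemma~\ref{profiles}(b) with a tensor product of $p$ factors $w_{\varphi_0}$ and $l$ factors $w_{e_{\bar f}}$. If $\sigma_2>t$, we subtract the Taylor polynomial of degree $D-1$ from this product. In either case, \eqref{smooth} bounds the integral of the monomial by a constant times
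\[
t^{2(p+q+l)}\,v^l\min\{1,t/\sigma_2\}^D.
\]
The factor in front of the minimum is $O(t^8)$, $O(t^6v)$ or $O(t^4v^2)$ according as $l=0$, $l=1$ or $l\ge2$. Hence
\[
|\Psi|\lesssim(t^8+t^4v^2)\min\{1,t/\sigma_2\}^D+t^{2D}.
\]

We always have $v\lesssim t/\sigma_1$ and $\sigma_1\lesssim1$. Given the linear part of $b$, the vector $b(0)$ has a bounded density, so the conditional mean of $v$ is $O(t^2)$. It follows that
\begin{equation}\label{psi}
\E|\Psi|\lesssim t^7\,\E\big[\sigma_1^{-1}\min\{1,t/\sigma_2\}^D\big]+t^{2D}.
\end{equation}
The rows $b_1,b_2\in\R^m$ of the linear part are bounded and have a bounded joint density. Suppose that $|b_1|\ge|b_2|$. Then $\sigma_1\asymp|b_1|$, and $\sigma_2$ is comparable to the distance from $b_2$ to the line $\R b_1$. Given $b_1$, the condition $\sigma_2\le s$ thus confines $b_2$ to a set of measure $O(|b_1|s^{m-1})$. By symmetry,
\[
\E\big[\sigma_1^{-1}\one\{\sigma_2\le s\}\big]\lesssim s^{m-1}.
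\]
We sum over $s=t,2t,4t,\dots$ and use $D>m-1$. Then \eqref{psi} gives $\E|\Psi|\lesssim t^{m+6}=t^{d+4}$, with a constant that does not depend on $c_1$.

\emph{Step 5: Conclusion.} For all windows together, the $\chi^2$-divergence is at most
\[
(1+Ct^{d+4})^\nu-1\le\exp(C'c_1^{d+4})-1.
\]
For small $c_1$, the two laws of the Poisson data therefore have total variation distance at most $1/4$. With probability tending to one, the process has at least $n$ points, and $n$ of them chosen at random form an independent uniform sample from $K$. Apply $T$ to this sample and decide for the prior whose mean of $S(K)$ is closer to $T$. Under one of the priors, this decision is wrong with probability at least $3/8$. By Step~2 and Chebyshev's inequality, $|T-S(K)|\ge c\delta t$ holds under that prior with probability at least $3/8-o(1)$. This proves the theorem.
\end{proof}

\begin{corollary}
For every $d\ge2$,
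\[
n^{-3/(d+4)}\lesssim\mathcal R_n(d-1)\lesssim n^{-3/(d+4)}\log^2n.
\]
\end{corollary}

\section{Comparison to known estimators}\label{known}
Let $P$ be the convex hull of $n$ independent uniform points in $K$. The mean error of $V_j(P)$ is of order $n^{-2/(d+1)}$ for smooth bodies with positive curvature, and of order $n^{-1/(d-j+1)}$ for polytopes when $j<d$; see \cite{Bar89}. For the comparison we need a body with a curved edge. The upper bound for $j=1$ in the next proposition is known \cite{Sch87}; we include the short argument.

\begin{proposition}\label{hull}
Let $1\le j\le d-1$ and $\mathcal H_n(j)=\sup_{K\subseteq B}\E[V_j(K)-V_j(P)]$. Then $\mathcal H_n(j)\gtrsim n^{-2/(2d-j+1)}$. Moreover, $\mathcal H_n(1)\asymp\mathcal R_n(1)\asymp n^{-1/d}$.
\end{proposition}
\begin{proof}
Put $k=d-j$ and $\delta=n^{-2/(2d-j+1)}$. Up to scaling, we may use
\[
K=\{(\theta,y,z)\in\R^{j-1}\times\R^k\times\R\mid|\theta|^2+2|y|\le z\le1\}.
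\]
Consider the maps $(\theta,y,z)\mapsto(\theta',z')=(\theta,z)+Ay$, where $A:\R^k\to\R^j$ is linear with $\|A\|<1/4$. Their kernels form an open set of $k$-dimensional subspaces. On $K$ we have $z'-|\theta'|^2\ge|y|$.

Let $|\theta_0|\le1/2$ and $0\le z_0-|\theta_0|^2\le c\delta$. The point $(\theta_0,z_0)$ belongs to the image of $K$ and to the half-space $\{z'-|\theta'|^2+|\theta'-\theta_0|^2\le c\delta\}$. The preimage of this half-space in $K$ has volume $O((c\delta)^{k+(j+1)/2})$, which is at most $|K|/(2n)$ for small $c$. Hence $(\theta_0,z_0)$ lies outside the image of $P$ with probability at least $1/2$. These points have total measure of order $\delta$, and \eqref{kubota} gives the first claim.

A cap of relative height $s$ contains a homothetic copy of the body with ratio $s$. For $K\subseteq B$ this gives
\[
\E[h_K(u)-h_P(u)]\le2\int_0^1(1-s^d)^n\,ds\lesssim n^{-1/d},
\]
and so $\mathcal R_n(1)\le\mathcal H_n(1)\lesssim n^{-1/d}$. Finally, remove a homothetic corner of relative volume $1/(4n)$ from a simplex. This changes $V_1$ by at least $cn^{-1/d}$, and the law of the sample by at most $1/4$ in total variation. Thus $\mathcal R_n(1)\gtrsim n^{-1/d}$.
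\end{proof}

Proposition~\ref{hull}, Theorem~\ref{upper2} and the known case $j=d$ (see \cite{Gay,Bru}) answer the question from \cite{Bru}.

\begin{corollary}\label{answer}
Let $d\ge2$ and $1\le j\le d$. The estimator $V_j(P)$ attains the minimax rate over the convex bodies in $B$ if and only if $j=1$. For $j\ge2$, its worst case risk exceeds $\mathcal R_n(j)$ by at least a positive power of $n$.
\end{corollary}

The estimator of \cite{HKS} needs no assumption on how the sample was generated, and it applies to all sets of positive reach. For intrinsic volumes, its error bound is linear in the Hausdorff distance between set and sample. For uniform points this gives $O((\log n/n)^{1/d})$. Our smaller errors depend on uniformity, which allows us to estimate integrals over the part of $K$ that the hull has missed.

In the Poisson model, Baldin and Rei{\ss} \cite{BR} remove the bias of the volume of the hull exactly, and Last and Molchanov \cite{LM} extend this to other integrals and to general hull operators. These methods start from a functional that is given as an integral. Lemma~\ref{kernel} and the charts supply an approximate representation of that kind for the surface area, with a kernel adapted to the body.

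Sums over close pairs of points are used for perimeter estimation in \cite{GSB}. There the neighborhoods are balls, and points out of the set are observed as well. The estimators of \cite{AR,ACF} use only points in the set. They reach the rate $n^{-2/(d+1)}$, up to logarithms, under a two-sided rolling ball condition. That condition excludes the edges on which Theorem~\ref{lower} rests, so neither result implies the other.

Two points are not settled here. We do not know whether a logarithmic factor is needed in Theorem~\ref{upper}. For $2\le j\le d-2$, Theorem~\ref{upper2} shows that the hull is not optimal, but it does not identify the minimax exponent.

\begin{thebibliography}{99}
\small
\bibitem{ACF} C.~Aaron, A.~Cholaquidis, R.~Fraiman. Estimation of surface area. arXiv:2007.08484.
\bibitem{AR} E.~Arias-Castro, A.~Rodr\'iguez-Casal. On estimating the perimeter using the alpha-shape. arXiv:1507.00065.
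\bibitem{AFM} S.~Arya, G.~D.~da Fonseca, D.~M.~Mount. Polytope approximation and the Mahler volume. \emph{Proc. SODA}, 2012.
\bibitem{BR} N.~Baldin, M.~Rei{\ss}. Unbiased estimation of the volume of a convex body. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{Bar89} I.~B\'ar\'any. Intrinsic volumes and $f$-vectors of random polytopes. \emph{Math. Ann.} 285 (1989).
\bibitem{Bar07} I.~B\'ar\'any. Random polytopes, convex bodies, and approximation. In \emph{Stochastic Geometry}, Lecture Notes in Math. 1892, Springer, 2007.
\bibitem{BL} I.~B\'ar\'any, D.~G.~Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988).
\bibitem{Bru} V.-E.~Brunel. Methods for estimation of convex sets. \emph{Statist. Sci.} 33 (2018); arXiv:1709.03137.
\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner, Q.~M\'erigot. Boundary measures for geometric inference. \emph{Found. Comput. Math.} 10 (2010).
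\bibitem{ELR} G.~Ewald, D.~G.~Larman, C.~A.~Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17 (1970).
\bibitem{GSB} N.~Garc\'ia Trillos, D.~Slep\v{c}ev, J.~von Brecht. Estimating perimeter using graph cuts. arXiv:1602.04102.
\bibitem{Gay} G.~Gayraud. Estimation of functionals of density support. \emph{Math. Methods Statist.} 6 (1997).
\bibitem{Hoe} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).
\bibitem{HKS} D.~Hug, M.~Kiderlen, A.~M.~Svane. Voronoi-based estimation of Minkowski tensors from finite point samples. \emph{Discrete Comput. Geom.} 57 (2017).
\bibitem{IS} Yu.~I.~Ingster, I.~A.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{LM} G.~Last, I.~Molchanov. Poisson hulls. arXiv:2212.02150.
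\bibitem{LNS} O.~Lepski, A.~Nemirovski, V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999).
\bibitem{Mat} G.~Matheron. \emph{Random Sets and Integral Geometry}. Wiley, 1975.
\bibitem{MOG} Q.~M\'erigot, M.~Ovsjanikov, L.~Guibas. Voronoi-based curvature and feature estimation from point clouds. \emph{IEEE Trans. Vis. Comput. Graph.} 17 (2011).
\bibitem{Sch87} R.~Schneider. Approximation of convex bodies by random polytopes. \emph{Aequationes Math.} 32 (1987).
\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
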